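\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\NPh}{$\mathsf{NP}$-hard\xspace}
\newcommand{\SubsetSum}{\textsc{Subset Sum}\xspace}
\DeclareMathOperator{\poly}{poly}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Hardness Proof for Path-Like Integer Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integer program $A\tup x=\tup b$, $\tup l\le\tup x\le\tup u$ is path-like if each variable is confined to one constraint or to two consecutive ones. Bria\'nski, Lassota, Pek\'arkov\'a, Pilipczuk, and Reuter showed, by a reduction from \textsc{3-SAT}, that feasibility of such programs is \NPh when the entries of $A$ have absolute value at most~$8$. We give a one-page proof by a reduction from \SubsetSum. The program writes suitably rescaled weights of the chosen items one after another in base~$3$, and then tests the resulting number modulo a power of~$2$. The proof also lowers the bound on the entries from $8$ to~$3$.
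\end{abstract}

\section{Introduction}

This paper concerns the feasibility problem for integer programs (\emph{IP}s): decide whether the set
\[
    \bigl\{\tup x\in\Z^N \bigm\vert A\tup x=\tup b,\ \tup l\le\tup x\le\tup u\bigr\}
\]
is non-empty, given $A\in\Z^{M\times N}$, $\tup b\in\Z^M$, $\tup l\in(\Z\cup\{-\infty\})^N$, and $\tup u\in(\Z\cup\{\infty\})^N$.

The difficulty of this problem depends strongly on the \emph{constraint graph}, whose vertices are the constraints and whose edges join constraints sharing a variable. The problem is fixed-parameter tractable in the treedepth of this graph together with $\|A\|_\infty$, the largest absolute value of an entry of $A$~\cite{KLO18,EHKKLO19}. Treedepth cannot be replaced by treewidth here. Jansen and Kratsch~\cite{JK15} encoded \SubsetSum by programs of bounded treewidth, and Ganian and Ordyniak~\cite{GO18} did so with bounded coefficients.

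A graph of large treedepth contains a long path, so paths are the first case to examine beyond bounded treedepth. Call $A$ \emph{path-like} if the non-zero entries of each column lie in one row or in two consecutive rows. For path-like matrices with $\|A\|_\infty\le1$, feasibility is a generalized matching problem and can be decided in polynomial time~\cite{Schrijver03}. Bria\'nski, Lassota, Pek\'arkov\'a, Pilipczuk, and Reuter~\cite[Theorem~1]{BLPPR25} proved that it is \NPh for path-like matrices\footnote{Their restatement \cite[Theorem~2]{BLPPR25} says ``hollow path-like'' without defining a further condition. We read it as referring to the same class.} with $\|A\|_\infty\le8$, and asked what happens below~$8$. We know of no other proof of their theorem. We give a simpler one, which also yields a better constant.

\begin{theorem}\label{thm:main}
    Feasibility of integer programs is \NPh for path-like matrices $A$ with $\|A\|_\infty\le3$.
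\end{theorem}

The reduction in~\cite{BLPPR25} stores a truth assignment in one integer and inspects it once for each clause. Reading the bits of an integer by repeated division destroys them. Every clause therefore needs four phases: multiply by a power of~$5$, extract the bits while counting true literals, test the counter, and recover the assignment through an identity with nested floors. Our reduction reads its integer only once, at the end of the path, so nothing has to be recovered. It needs no clause gadgets, counter, rounding estimate, or case distinction.

Several ingredients come from earlier work. Building the weights of a \SubsetSum instance digit by digit is the usual way to keep coefficients small; see~\cite{GO18,KLO18}, and~\cite{DK26} for a recent use in nonlinear optimization. From~\cite{BLPPR25} we take chains of multiplications and divisions, the use of two coprime bases, and the device of passing a small and a large variable through the same equation. The new step is to \emph{concatenate} the weights instead of adding them, after rescaling them so that concatenation agrees with addition modulo a power of~$2$. The only result that the proof of Theorem~\ref{thm:main} assumes is the $\mathsf{NP}$-hardness of \SubsetSum.

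\section{Hardness}\label{sec:hardness}

We first describe the idea. A number $s$ travels along the path, together with a bit $f$ that says whether the current item is chosen. With small coefficients it is not clear how to add a large weight to $s$ depending on $f$. It is easy, however, to append a ternary digit, that is, to replace $s$ by $3s+df$ for a fixed $d\in\{0,1,2\}$; see Table~\ref{tab:operations}. The bit survives this step because it is the parity of $2s+f$, and tripling preserves parity.

\begin{table}[ht]
    \centering
    \begin{tabular}{lll}
        \toprule
        Operation & Constraints & Effect\\
        \midrule
        Append a ternary digit & $2s+f=y$ and $3y=2s'+(3-2d)f'$ & $f'=f$ and $s'=3s+df$\\
        Remove a binary digit & $z-2z'=e$ & the last bit of $z$ must be $e$\\
        \bottomrule
    \end{tabular}
    \caption{The two operations of the reduction. The digits $d\in\{0,1,2\}$ and $e\in\{0,1\}$ are constants, and the variables $f,f'$ range over $\{0,1\}$.}
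    \label{tab:operations}
\end{table}

In this way each of the $n$ items appends a block of $k$ digits. The $i$th block spells a number $c_i$ if the item is chosen, and consists of zeros otherwise. The later blocks shift it to the left, so a chosen item contributes $3^{k(n-i)}c_i$ to the final number. We pick $c_i$ so that this contribution equals the weight of the item modulo $2^k$. The last $k$ \emph{binary} digits of the final number then spell the total weight chosen, and we compare them with the target.

The following statement is a more precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hardness}
    It is \NPh to decide whether $A\tup x=\tup b$, $\tup 0\le\tup x\le\tup u$ has an integer solution, even if $A$ is path-like, $\|A\|_\infty\le3$, $\tup b\in\{0,1\}^M$, and $\tup u\in\{0,1,\infty\}^N$.
\end{theorem}

\begin{proof}
    In \SubsetSum we are given positive integers $a_1,\dots,a_n,t$ in binary, and must decide whether $\sum_i a_if_i=t$ for some $f_1,\dots,f_n\in\{0,1\}$. This problem is \NPh~\cite{Karp72}.

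    \medskip
    \textbf{Rescaling the weights.} Let $k$ be the least integer with $2^k>\max\{t,\sum_i a_i\}$. As $3$ is invertible modulo $2^k$, we can compute in polynomial time numbers $c_i\in\{0,\dots,2^k-1\}$ with
    \[
        3^{k(n-i)}c_i\equiv a_i\pmod{2^k}\qquad\text{for }1\le i\le n.
    \]
    Since $c_i<3^k$ and $t<2^k$, we can write $c_i=\sum_{j=1}^{k}d_{i,j}3^{k-j}$ with $d_{i,j}\in\{0,1,2\}$, and $t=\sum_{j=0}^{k-1}t_j2^j$ with $t_j\in\{0,1\}$.

    \medskip
    \textbf{The program.} For each $(i,j)\in\{1,\dots,n\}\times\{1,\dots,k\}$, in lexicographic order, write down the pair of constraints
    \begin{align}
        2s_{i,j-1}+f_{i,j-1}-y_{i,j}&=0,\label{eq:pack}\\
        3y_{i,j}-2s_{i,j}-(3-2d_{i,j})f_{i,j}&=0.\label{eq:unpack}
    \end{align}
    After all these pairs, write down for $j=0,\dots,k-1$ the constraint
    \begin{equation}
        z_j-2z_{j+1}=t_j.\label{eq:test}
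    \end{equation}
    Here $s_{i+1,0}$ is another name for the variable $s_{i,k}$, and $z_0$ is another name for $s_{n,k}$. All variables are non-negative integers. The only finite upper bounds are $s_{1,0}\le0$ and $f_{i,j}\le1$ for $1\le i\le n$, $0\le j\le k$.

    The program has $2nk+k$ constraints, and its coefficients lie between $-3$ and $3$. The variable $y_{i,j}$ occurs only in its own pair. Each $s_{i,j}$, $f_{i,j}$ with $j\ge1$ occurs in the second constraint of pair $(i,j)$, and otherwise at most in the constraint that follows it. The variables $s_{1,0}$, $f_{i,0}$, and $z_k$ occur once, and each of $z_1,\dots,z_{k-1}$ occurs in two consecutive constraints~\eqref{eq:test}. So the matrix is path-like.

    \medskip
    \textbf{Writing in base 3.} Constraint~\eqref{eq:pack} defines $y_{i,j}$. Substituting it into~\eqref{eq:unpack} gives
    \[
        2\,(s_{i,j}-3s_{i,j-1}-d_{i,j}f_{i,j})=3\,(f_{i,j-1}-f_{i,j}).
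    \]
    The left side is even and the right side lies in $\{-3,0,3\}$, so the equation holds exactly when both sides vanish, that is, when
    \[
        f_{i,j}=f_{i,j-1}\qquad\text{and}\qquad s_{i,j}=3s_{i,j-1}+d_{i,j}f_{i,j}.
    \]
    Starting from $s_{1,0}=0$, these recurrences and~\eqref{eq:pack} produce integers within the bounds. Hence every choice of the bits $f_i:=f_{i,0}$ extends to exactly one solution of all constraints \eqref{eq:pack} and~\eqref{eq:unpack}. In this solution $s_{i,k}=3^ks_{i,0}+c_if_i$ by Horner's rule, and therefore
    \begin{equation}
        z_0=s_{n,k}=\sum_{i=1}^n3^{k(n-i)}c_if_i\equiv\sum_{i=1}^na_if_i\pmod{2^k}.\label{eq:sum}
    \end{equation}

    \medskip
    \textbf{Reading in base 2.} Constraint~\eqref{eq:test} says that the last bit of $z_j$ is $t_j$, and that deleting this bit leaves $z_{j+1}$. So, for a given $z_0\ge0$, the constraints~\eqref{eq:test} can be satisfied exactly when $z_0\equiv t\pmod{2^k}$. By~\eqref{eq:sum}, the program is feasible if and only if $\sum_ia_if_i\equiv t\pmod{2^k}$ for some $f_1,\dots,f_n\in\{0,1\}$. Both sides lie in $\{0,\dots,2^k-1\}$, so this congruence is equivalent to $\sum_ia_if_i=t$.
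\end{proof}

For an example, take $(a_1,a_2)=(2,5)$ and $t=7$. Then $k=3$, $c_1=6=[020]_3$, and $c_2=5=[012]_3$. The four choices of $(f_1,f_2)$ give $z_0$ the values
\[
    [000\,000]_3=0,\qquad [020\,000]_3=162,\qquad [000\,012]_3=5,\qquad [020\,012]_3=167.
\]
Their residues modulo $8$ are the four subset sums $0,2,5,7$, and only the last value passes~\eqref{eq:test}.

Infinite bounds are not needed for Theorem~\ref{thm:main}. In every solution all variables are smaller than $3^{nk}$, so $\infty$ can be replaced by this number, written in binary. With infinite bounds, Theorem~\ref{thm:hardness} gives hardness even for input written in unary.\footnote{A remark after \cite[Theorem~1]{BLPPR25} says that path-like IPs can be solved in time polynomial in $\|A\|_\infty+\|\tup b\|_\infty$ and the input size. Unless $\mathsf{P}=\mathsf{NP}$, that remark needs a further hypothesis, such as a polynomial bound on the values of the variables. The reduction in~\cite{BLPPR25} already has all right-hand sides in $\{-1,0,1\}$.}

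The lower bound that Bria\'nski et al.\ derive from the Exponential Time Hypothesis (ETH) also follows from our reduction, again with $3$ in place of~$8$.

\begin{corollary}
    If the ETH holds, then there is $\delta>0$ such that no algorithm decides feasibility of path-like IPs with $\|A\|_\infty\le3$ in time $2^{\delta\sqrt N}\cdot\poly(|I|)$, where $N$ is the number of variables and $|I|$ is the input size.
\end{corollary}

\begin{proof}
    By the ETH and the Sparsification Lemma~\cite{IPZ01}, there is $\varepsilon>0$ such that \textsc{3-SAT} cannot be solved in time $2^{\varepsilon p}\cdot\poly(p)$, where $p$ is the number of variables plus the number of clauses. The textbook reduction \cite[Section~34.5.5]{CLRS09} turns such a formula, in polynomial time, into an equivalent \SubsetSum instance with at most $2p$ weights, in which every number has at most $p$ decimal digits. Thus $n,k=O(p)$ in the proof of Theorem~\ref{thm:hardness}. The resulting program has size $\poly(p)$ and $N=3nk+n+k+1\le(Cp)^2$ variables, for an absolute constant~$C$. Take $\delta=\varepsilon/C$.
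\end{proof}

\section{Summary and Open Problems}

A path of constraints can write a number in base $3$ and read it in base $2$, and this suffices to express \SubsetSum. Feasibility of path-like IPs is therefore \NPh for $\|A\|_\infty\le3$, while it is known to be polynomial for $\|A\|_\infty\le1$.

Of the question in~\cite{BLPPR25} about coefficients below $8$, only the case $\|A\|_\infty=2$ remains. Our reduction does not reach it, because two coprime bases have to appear as coefficients. We also leave open the other question of~\cite{BLPPR25}, on path-like IPs whose only bounds are $\tup x\ge\tup 0$. The variable $s_{1,0}$ can simply be deleted, but our parity argument relies on the upper bounds $f_{i,j}\le1$.

\end{document}
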